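# Disjoint Paths and Odd Cycles on Surfaces: A (3+ε)-Approximation in Every Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two packing problems on surfaces: maximum vertex-disjoint paths, with the supply and demand graph embedded together, and maximum vertex-disjoint odd cycles. For every fixed surface, orientable or not, and every fixed $\varepsilon>0$, we give a polynomial $(3+\varepsilon)$-approximation algorithm for both. The previous guarantee was $O(g^2)$ on orientable surfaces of genus $g$. On non-orientable surfaces, where the integrality gap is unbounded, no constant guarantee appears to have been known. We first pack cycles along faces, as long as many disjoint ones are available. We then reduce the number of faces that offer such a cycle to a constant. Finally, we pack two-sided cycles optimally in what remains.

## 1 Introduction

Let a *supply graph* $G=(V,E)$ and a *demand graph* $H=(V,F)$ have the same vertices. The *maximum disjoint paths problem* asks for as many disjoint paths of $G$ as possible, each joining the two ends of an edge of $H$. The *odd cycle packing problem* asks for as many disjoint odd cycles of a graph as possible. Throughout, disjoint means vertex-disjoint, and a $\rho$-approximation returns at least $1/\rho$ times the optimum.

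The path problem has no constant approximation ratio even for planar $G$, unless NP has quasi-polynomial algorithms [2]. The picture changes when $G+H=(V,E\cup F)$ is planar. The problem stays NP-hard [12], but Garg, Kumar and Sebő [7] and Huang, Mari, Mathieu, Schewior and Vygen [9] found constant ratios for its edge-capacitated form. Schlomberg, Thiele and Vygen [16] then obtained the ratio $3+\varepsilon$ in the plane for both of our problems, in a framework for uncrossable families of cycles.

Less is known on other surfaces. For $G+H$ on an orientable surface of genus $g$, Huang, Mari, Mathieu and Vygen [10] gave an $O(g^2)$-approximation with edge capacities, and asked whether the quadratic dependence is necessary. For disjoint paths and odd cycles the best published ratio is also $O(g^2)$ [16]. These algorithms round a linear program whose integrality gap is at least linear in $g$, and is unbounded on the projective plane [8, 10]. Neither paper treats non-orientable surfaces. There, odd cycles do not have the Erdős–Pósa property [13], although two-sided odd cycles do [3].

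We show that, for disjoint paths and odd cycles, the ratio need depend neither on the genus nor on orientability.

We use dual cuts, as do Garg, Kumar and Sebő [7]. They view a path with its demand edge as a cut of the dual graph, and arrange these cuts in a tree. Along the chains of the tree their problem has integer solutions, and the remaining conflicts form a stable set problem in an embedded graph. We divide the work in a loosely similar way. Stable sets handle the leaves of the tree, which correspond to what we call *active faces*. Integer potentials handle the chains. Since chains on a surface may run in different directions, our potentials take values in a free group, as in Schrijver's method for disjoint paths [17].

The first step (Section 3, Theorem 1) packs cycles along a nearly maximum set of disjoint active faces. This is the planar algorithm of [16], whose analysis we extend to surfaces. Each round loses an extra $O(g)$ cycles, so we stop as soon as this loss is no longer negligible.

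At that point there may still be many active faces, but few of them are disjoint. The second step (Section 4, Theorem 2) reduces their number to a constant without losing any cycle.

The third step (Section 5, Theorem 3) finds at least as many cycles as the best packing of two-sided cycles. Unlike in [17], the number of paths is unbounded, and the algorithm must also choose which demands to serve.

Section 6 gives two examples. Section 7 combines the steps into the $(3+\varepsilon)$-approximation (Theorem 4) and lists open questions. The Appendix supplies the details of one standard tool.

## 2 Preliminaries

**Good cycles and surfaces**

We treat the two problems together. In the *path case* let $J=G+H$, and call an edge set *good* if it contains exactly one demand edge. In the *odd case* let $J$ be the input graph, and call an edge set *good* if its size is odd. In both cases we seek a largest family of disjoint good cycles. A good edge set with all degrees even decomposes into cycles, so it contains a good cycle.

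The graph $J$ has no loops, and $n$ is its number of vertices plus edges. It is embedded in a closed surface $\Sigma$. From now on $g=\dim H_1(\Sigma;\mathbb Z_2)$ is the *Euler genus*. We assume that $J$ is connected and that its faces are discs: otherwise we re-embed each component, which does not increase $g$ and preserves orientability. The dual graph is $J^*$, and we call its vertices *nodes*.

All subgraphs $K$ of $J$ are spanning and stay embedded in $\Sigma$. Their faces need not be discs. Two faces of $J$ lie in the same face of $K$ exactly when they are joined by a walk of $J^*$ that crosses only edges outside $K$.

Let $\nu(K)$ be the maximum number of disjoint good cycles in $K$. Let $\nu_2(K)$ be the same maximum for two-sided good cycles.

**Lemma 1.**

a. *A simple graph with $N$ vertices embedded in $\Sigma$ has at most $3N+3g$ edges, and at most $2N+2g$ if it is bipartite.*

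b. *A family of disjoint simple closed curves whose removal leaves $\Sigma$ connected has at most $g$ members.*

*Proof.* Part a follows from Euler's formula. In part b no nonempty subfamily bounds, so the curves are independent in $H_1(\Sigma;\mathbb Z_2)$. ∎

Removing disjoint one-sided curves leaves $\Sigma$ connected. Hence $\nu(K)\le\nu_2(K)+g$. On an orientable surface $\nu(K)=\nu_2(K)$.

**Active faces and dual cuts**

For a set $W$ of faces of $K$, let $\partial W$ be the set of edges of $K$ with exactly one side in $W$. It is a cut of the dual, and all its degrees in $K$ are even.

In the odd case a face is *active* if it has an odd number of edge sides. In the path case it is *active* if exactly one of its edge sides belongs to a demand edge. For an active face $U$ the set $\partial U$ is good, and we fix a good cycle $C_U\subseteq\partial U$.

A set of active faces is *independent* if no vertex is incident with two of them. The cycles $C_U$ of an independent set are disjoint. We write $\mu(K)$ for the maximum size of an independent set of active faces.

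In the path case, $K$ is *clean* if the ends of each of its demand edges are joined by a path of supply edges of $K$. To *clean* $K$ is to delete the other demand edges, which lie on no good cycle. In the odd case every subgraph is clean.

The *dual demand graph* $D(K)$, used in the path case only, has the faces of $K$ as nodes. For each demand edge of $K$ it has an edge, possibly a loop, joining the faces on its two sides. Its nodes of degree one are the active faces.

**Lemma 2.** *Let $K$ be clean.*

a. *In the path case, the cycle space of $D(K)$ has dimension at most $g$.*

b. *Among pairwise disjoint sets $W$ of faces of $K$ with $\partial W$ good, at most $g$ contain no active face.*

*Proof.* a. Draw each edge of $D(K)$ as an arc that meets $K$ in a single crossing with its demand edge. This defines a linear map from the cycle space to $H_1(\Sigma;\mathbb Z_2)$. Let $\delta$ be a nonzero element of the cycle space, and let $f$ be a demand edge it crosses. As $K$ is clean, $f$ lies on a good cycle, and this cycle meets $\delta$ exactly once. So $\delta$ is not null-homologous, and the map is injective.

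b. In the odd case, the faces in $W$ have an odd number of edge sides in total, so one of them is active.

In the path case exactly one edge of $D(K)$ leaves $W$. Consider the component of $D(K)[W]$ in which that edge ends. If it is a tree, one of its nodes has degree one in $D(K)$ and is active. Otherwise $W$ contains a cycle of $D(K)$. By part a, at most $g$ disjoint sets do so. ∎

**Potentials in a free group**

Let $\Phi$ be the free group on the *letters* $a_1,\dots,a_n$. A *labelling* of a digraph assigns an element of $\Phi$ to each arc. It extends to walks by multiplication, with inverses for arcs traversed backwards. Labellings $\varphi$ and $\psi$ are *cohomologous* if some *potential* $p$, from the nodes to $\Phi$, satisfies
$$\psi(e)=p(u)^{-1}\varphi(e)\,p(w)\qquad\text{for every arc $e$ from $u$ to $w$.}$$

A set of reduced words is *hereditary* if it contains all segments of its members. We use only sets consisting of $1$ and some words of length one, and these are hereditary.

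**Lemma 3 (Schrijver [17]).** *Given a weakly connected digraph, a labelling $\varphi$ in a free group, and an explicitly listed hereditary set $\Gamma(e)$ for each arc $e$, one can find a labelling $\psi$ cohomologous to $\varphi$ with $\psi(e)\in\Gamma(e)$ for all $e$, or decide that there is none. The time is polynomial in the input size, including the number of letters.*

Orient the edges of $J^*$ arbitrarily. A labelling of $J^*$ is *flat* if the closed walk around each vertex of $J$ has label $1$. The label of a walk then depends only on its ends and its homotopy class in $\Sigma$.

For a set $R$ of nodes, two labellings are *$R$-equivalent* if they are cohomologous through a potential that is constant on $R$. This equivalence preserves flatness. It also preserves the exponent sum of each letter along each walk with both ends in $R$.

Let $\mathcal C$ be a family of disjoint two-sided cycles of $J$. Give each cycle its own letter and choose one of its two sides as positive. Define $\lambda_{\mathcal C}(e)$ to be $a$ or $a^{-1}$ if the arc $e$ crosses the cycle with letter $a$ towards its positive or negative side, respectively, and $1$ if it crosses no cycle. This labelling is flat. Its definition does not require $\Sigma$ to be orientable.

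**Stable sets and small optima**

The next lemma is an application of Baker's method [1]; see the Appendix.

**Lemma 4.** *For fixed $g$ and $\eta>0$, an independent set $I$ of active faces with $\mu(K)\le(1+\eta)|I|$ can be found in polynomial time.*

**Lemma 5.** *For fixed $k$, one can find $k$ disjoint good cycles, or decide that there are none, in polynomial time.*

In the path case, try every choice of $k$ demands with the algorithm of Robertson and Seymour [14]. The odd case is a theorem of Kawarabayashi and Reed [11]. We need Lemma 5 only on non-orientable surfaces.

## 3 From Many Independent Faces to Few

We bound the damage done by packing the cycles of an independent set of active faces. For $g=0$ the count below is that of [16].

**Theorem 1.** *Let $K$ be clean and let $I$ be a nonempty independent set of active faces. Obtain $K'$ by deleting all edges incident with a vertex of some $C_U$, $U\in I$. Then*
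$$\nu(K)\le\nu(K')+2|I|+\mu(K)+3g .$$

*Proof.* Let $\mathcal O$ be a maximum family of disjoint good cycles in $K$. We may assume $|\mathcal O|\ge2$. Call the components of $\Sigma\setminus\bigcup\mathcal O$ *regions*. Every face of $K$ lies in one region.

Form a connected graph $Q$ on the regions, with one edge for each cycle of $\mathcal O$. A two-sided cycle joins the regions on its two sides, and a one-sided cycle gives a loop at the region next to it. Removing from $\Sigma$ the cycles outside a spanning tree of $Q$ leaves $\Sigma$ connected. By Lemma 1b there are at most $g$ of them, so
$$\sum_{W\in V(Q)}(\deg W-2)\le 2g-2. \tag{1}$$

**Claim.** *At most $\mu(K)+g$ regions have degree one.*

Such a region is a set of faces whose boundary is a single good cycle. By Lemma 2b, all but $g$ of these regions contain an active face. Two of them cannot be bounded by the same cycle, because $Q$ is connected and has at least two edges. Their closures are therefore disjoint. One active face from each region that has one gives an independent set, which proves the Claim.

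Let $M$ be the set of regions containing a face of $I$, so $|M|\le|I|$. If $U$ lies in the region $W$, then $C_U$ lies in the closure of $W$. It can thus meet only those cycles of $\mathcal O$ that are edges of $Q$ at $W$. In (1), only regions of degree one contribute negative terms. Hence the number of cycles of $\mathcal O$ not contained in $K'$ is at most
$$\sum_{W\in M}\deg W\le 2|M|+(2g-2)+\mu(K)+g. \qquad ∎$$

While $|I|$ is large compared with $g$ and close to $\mu(K)$, each cycle we pack costs little more than three cycles of the optimum. The next two sections deal with bounded $\mu(K)$.

## 4 From Few Independent Faces to Few Active Faces

When $\mu(K)$ is small, the active faces gather around a few vertices. The greedy argument for this is a simple relative of the Efficient Cycle Lemma of [16].

**Lemma 6.** *One can find in polynomial time a set $X$ of at most $24\mu(K)+g$ vertices such that every active face of $K$ is incident with a vertex of $X$.*

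*Proof.* Start with $X=\emptyset$. Let $\mathcal A$ be the set of active faces not yet incident with $X$, and put $a=|\mathcal A|$. If $a\le g$, add one vertex for each face of $\mathcal A$ and stop.

Otherwise choose an inclusionwise minimal vertex set $Y$ such that any two faces of $\mathcal A$ with a common vertex have one in $Y$. The simple bipartite incidence graph between $\mathcal A$ and $Y$ embeds in $\Sigma$. By minimality, each vertex of $Y$ has degree at least two in it, and those of degree two join distinct pairs of faces.

By Lemma 1a there are at most $3a+3g$ vertices of degree two. If $t$ is the total degree of the other vertices of $Y$, the same lemma gives $t\le2(a+t/3)+2g$, that is, $t\le6a+6g$. So the incidence graph has at most $12a+12g\le24a$ edges.

Select a face $U\in\mathcal A$ with at most $24$ neighbours in $Y$, and add these to $X$. If it has none, add any one vertex incident with $U$. Now $U$ and all faces sharing a vertex with it have left $\mathcal A$, and we repeat. The selected faces are independent, so there are at most $\mu(K)$ of them. ∎

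**Theorem 2.** *Let $K$ be clean and $\mu=\mu(K)$. In time $n^{O(\mu+g+1)}$ one can list clean subgraphs of $K$, each with at most $48\mu+3g$ active faces, such that every family of disjoint good cycles of $K$ is contained in one of them.*

*Proof.* Take $X$ from Lemma 6. For each $x\in X$, choose at most two edges at $x$ and delete its other edges. Then clean the result. List the subgraphs obtained from all choices. A family of disjoint cycles uses at most two edges at each vertex, so it survives under some choice.

Let $L$ be a listed subgraph. Each $x\in X$ has degree at most two in $L$, so at most $2|X|$ faces of $L$ have a vertex of $X$ in their closure.

Consider any other active face $U$ of $L$, and let $W$ be the set of faces of $K$ inside it. A deleted edge has both sides in the same face of $L$, so $\partial W=\partial U$, which is good. By the choice of $X$, the set $W$ contains no active face of $K$. By Lemma 2b, applied to $K$, there are at most $g$ such faces $U$. The total is at most $2|X|+g\le48\mu+3g$. ∎

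## 5 From Few Active Faces to an Optimum

A packing may contain many cycles, but relative to a few fixed faces they run in a bounded number of parallel chains. This lets us enumerate their labellings. The proof uses tree–cotree decompositions [5] and the classical encoding of disjoint curves by chords of a polygon; compare the enumeration in [17].

**Lemma 7.** *Given a nonempty set $R$ of nodes of $J^*$, one can list in time $n^{O(|R|+g)}$ labellings of $J^*$, of polynomial size each, with the following property. For every family $\mathcal C$ of disjoint two-sided cycles of $J$, some choice of letters and positive sides makes $\lambda_{\mathcal C}$ $R$-equivalent to a listed labelling.*

*Proof.* Take a spanning tree $T^*$ of $J^*$, and a spanning tree of $J$ using no edge dual to an edge of $T^*$. By Euler's formula exactly $g$ edges belong to neither. Add their duals to $T^*$ to get a graph $\Omega_0$. Its complement in $\Sigma$ is an open disc.

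Repeatedly delete from $\Omega_0$ nodes of degree one outside $R$. The resulting graph $\Omega$ still has a disc as its complement. Let $R^+$ consist of $R$ and the nodes of degree at least three in $\Omega$. These nodes divide $\Omega$ into $s=O(|R|+g)$ walks, which we call *branches*.

**Claim.** *From the labels of the branches under a flat labelling $\lambda$, one can compute a labelling $R$-equivalent to $\lambda$ in polynomial time.*

For each node $u$, fix a path $P_u$ in $T^*$ from $R^+$ to $u$, trivial if $u\in R^+$. For an arc $e$ from $u$ to $w$, set
$$\varphi(e)=\lambda(P_u\,e\,P_w^{-1}).$$
The potential $p(u)=\lambda(P_u)^{-1}$ shows that $\varphi$ is $R$-equivalent to $\lambda$.

To evaluate $\varphi(e)$, note that an arc $e\notin\Omega_0$ is a chord of the disc $\Sigma\setminus\Omega_0$. It is therefore homotopic to part of the boundary walk of that disc. Make this replacement if $e\notin\Omega_0$, and cancel all backtracking. We obtain a walk in $\Omega$ with ends in $R^+$, which is a concatenation of polynomially many branches and their reverses. This proves the Claim.

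It remains to list the possible branch labels. If $s=0$ there is nothing to choose. Otherwise, cutting $\Sigma$ along $\Omega$ gives a polygon with $2s$ sides. The cycles of $\mathcal C$ cross $\Omega$ at most $n$ times in total, and appear in the polygon as disjoint chords. Curves that miss $\Omega$ do not affect the branch labels and are ignored.

Suppose some chord has both ends on one side of the polygon, and take an innermost such chord. Its ends are consecutive crossings of a branch and carry mutually inverse letters. Pushing the chord across the branch removes both crossings and changes no branch label. So we may assume that each chord joins two different sides.

The system of chords is now determined by the number of chords between each pair of sides. The pairs with a positive number form an outerplanar graph on the $2s$ sides, so there are at most $4s$ of them. This leaves $n^{O(s)}$ possibilities with at most $n$ chords.

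For each possibility, glue the sides back together, and keep it if the chords close up into two-sided curves. Choose letters and positive sides for these curves arbitrarily, read off the branch labels, and apply the Claim. ∎

To use Lemma 3 we must express goodness by conditions on single edges. In the path case this is possible because the demand edges themselves fall into a bounded number of chains.

**Theorem 3.** *Let $K$ be clean, with $\ell$ active faces. In time $n^{O(\ell+g+1)}$ one can find at least $\nu_2(K)$ disjoint good cycles in $K$.*

*Proof.* We first choose some faces of $K$ as *roots*.

In the odd case the roots are the active faces. In the path case they are the nodes of $D(K)$ of degree one or at least three, together with one node of each component that is a cycle. By Lemma 2a, the sum of $\deg-2$ over the non-isolated nodes is at most $2g$. So at most $\ell+2g$ nodes have degree at least three, and there are at most $2\ell+3g$ roots.

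Let $R$ contain one face of $J$ inside each root. If there is no root, let $R$ consist of an arbitrary face.

In the path case, the roots divide the edges of $D(K)$ into walks whose inner nodes have degree two. We call these *threads*. Realise the $j$-th thread as a walk $\beta_j$ of $J^*$ with both ends in $R$, which crosses each demand edge of the thread once and otherwise crosses only edges outside $K$. Orient the duals of these demand edges along $\beta_j$.

For each labelling $\varphi$ listed by Lemma 7 we build an instance of Lemma 3. Put $\Lambda=\{1,a_1^{\pm1},\dots,a_n^{\pm1}\}$. In the path case, let $\sigma_j(a)$ be the exponent sum of the letter $a$ in $\varphi(\beta_j)$. Extend $J^*$ and choose the sets $\Gamma$ as follows.

1. The dual of an edge outside $K$ gets $\Gamma=\{1\}$.
2. The dual of a demand edge in the $j$-th thread gets $\Gamma=\{1\}\cup\{a^{\sigma_j(a)}:|\sigma_j(a)|=1\}$.
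3. Every other arc of $J^*$ gets $\Gamma=\Lambda$.
4. Between any two nodes of $R$, add an arc with label $1$ and $\Gamma=\{1\}$.
5. For each vertex $v$ of $J$, let $u_0,\dots,u_d=u_0$ be the walk around $v$. For all $i<i'$, add an arc from $u_i$ to $u_{i'}$ with $\Gamma=\Lambda$, labelled by the $\varphi$-label of the subwalk between them.

If Lemma 3 returns a solution $\psi$, let $E_a$ be the set of edges of $J$ whose duals have $\psi$-label $a$ or $a^{-1}$. By rule 1 it lies in $K$. Take one good cycle from each $E_a$ that is good and has all degrees even. Among all the resulting families that are disjoint, return a largest one.

Let $\mathcal C$ be a family of $\nu_2(K)$ disjoint two-sided good cycles in $K$. Consider the listed $\varphi$ that is $R$-equivalent to $\lambda=\lambda_{\mathcal C}$.

The labelling $\lambda$, extended to the new arcs in the same way as $\varphi$, solves this instance. Indeed, rule 5 holds because at most one cycle passes through each vertex. Rule 2 holds because a cycle with letter $a$ crosses exactly one of the walks $\beta_j$, exactly once, and this crossing has sign $\sigma_j(a)$. The other rules are immediate.

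So Lemma 3 returns some $\psi$. By rule 4 it is $R$-equivalent to $\varphi$, and hence to $\lambda$. In particular it is flat.

**Claim.** a. *The sets $E_a$ are pairwise vertex-disjoint, and all their degrees are even.*

b. *If $a$ is the letter of a cycle of $\mathcal C$, then $E_a$ is good.*

For part a, fix a vertex $v$, and let $t_i$ be the $\psi$-label of the subwalk $u_0,\dots,u_i$ around $v$. The arc added from $u_i$ to $u_{i'}$ has $\psi$-label $t_i^{-1}t_{i'}$, which lies in $\Lambda$. Thus any two of the $t_i$ are equal or adjacent in the Cayley graph of $\Phi$. That graph is a tree, so the $t_i$ take at most two values, and only one letter occurs around $v$. Since $t_d=t_0$, it occurs an even number of times.

For part b in the path case, the exponent sum of $a$ in $\psi(\beta_j)$ is $\sigma_j(a)\in\{0,\pm1\}$. By rules 1 and 2, all occurrences of $a$ along $\beta_j$ are on demand edges of its thread and have the same sign. So $E_a$ contains exactly $|\sigma_j(a)|$ demand edges of that thread. These numbers sum to one over all $j$.

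For part b in the odd case, take a potential between $\lambda$ and $\psi$ that is constant on $R$. Let $q(u)$ be the exponent sum of $a$ in its value at $u$. Both labellings equal $1$ on the duals of edges outside $K$, so $q$ is constant on each face of $K$. If $C$ is the cycle with letter $a$, summing over the edges of $K$ gives
$$|E_a|-|C|\equiv\sum_{U\text{ active}}q(U)\pmod 2 .$$
All terms on the right are equal, since the active faces are roots. Their number is even, since every edge has two sides. So $|E_a|$ is odd, and the Claim follows.

For this $\varphi$ we therefore obtain at least $|\mathcal C|$ disjoint good cycles. The time bound follows from Lemmas 3 and 7, as $|R|=O(\ell+g+1)$. ∎

Applying Theorem 3 to each subgraph listed by Theorem 2 gives the following.

**Corollary 1.** *For clean $K$, at least $\nu_2(K)$ disjoint good cycles can be found in time $n^{O(\mu(K)+g+1)}$. On an orientable surface they form an optimum solution.*

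The number of disjoint odd faces has recently been used as a parameter for the stable set problem as well [6].

## 6 Examples

The first example, a form of the grid of [8] used in [10], shows that our guarantee cannot be measured against the fractional optimum.

Draw $k$ chords of a disc that cross pairwise at distinct points, and put vertices at their ends and crossings. The chords form the supply graph. The two ends of each chord are joined by a demand edge. Any two paths serving different demands meet, so the optimum is $1$. Half a unit of flow on each chord respects unit vertex capacities and has value $k/2$.

The demand edges can be drawn outside the disc through one crosscap, or on $\lfloor k/2\rfloor$ handles. The integrality gap is thus unbounded on the projective plane, and at least linear in $g$ on orientable surfaces.

The second example shows that the procedure of Section 3 must be stopped early.

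Take an odd cycle $C$ in the sphere and $h$ of its vertices. At each of these, attach outside $C$ a triangle and a $4$-cycle that cross each other at that vertex and run around a new handle. The resulting embedding has $g=2h$ and exactly two faces. Both are active and have $\partial U=C$, so $\mu=1$.

The triangles are $h$ disjoint odd cycles, but packing $C$ destroys all of them. For the path case, make one edge of $C$ and one edge of each triangle a demand edge. In both cases a term linear in $g$ is needed in Theorem 1, and packing along faces to the end would lose a factor $g/2$.

## 7 Conclusions

We now run the three steps in turn.

**Theorem 4.** *Fix a surface $\Sigma$, orientable or not, and $\varepsilon>0$. There is a polynomial $(3+\varepsilon)$-approximation algorithm for maximum vertex-disjoint paths with $G+H$ embedded in $\Sigma$, and for maximum vertex-disjoint odd cycles in graphs embedded in $\Sigma$.*

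*Proof.* Let $\eta=\min\{1,\varepsilon/3\}$ and start with $K=J$. Clean $K$ and find $I$ by Lemma 4. If $|I|>3g/\eta$, pack the cycles $C_U$, $U\in I$, replace $K$ by the graph $K'$ of Theorem 1, and repeat. By that theorem, each such round lowers $\nu(K)$ by at most $(3+2\eta)|I|$.

When the rounds end, $\mu(K)\le(1+\eta)\,3g/\eta\le6g/\eta$. Corollary 1 then finds at least $\nu_2(K)$ further cycles in polynomial time. They are disjoint from the earlier ones, whose vertices are isolated in $K$. If $k$ cycles have been found in all, then
$$\nu(J)\le(3+2\eta)k+g,$$
and the last term is absent if $\Sigma$ is orientable.

On an orientable surface, or if $k\ge g/\eta$, this gives $\nu(J)\le(3+3\eta)k$. In the remaining case $\nu(J)\le6g/\eta$ is bounded by a constant, and Lemma 5 finds an optimum. ∎

| Ratio for disjoint paths and odd cycles | Sphere | Orientable surface | Non-orientable surface |
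|---|---|---|---|
| Previously | $3+\varepsilon$ [16] | $O(g^2)$ [16] | no constant known to us |
| Theorem 4 | $3+\varepsilon$ | $3+\varepsilon$ | $3+\varepsilon$ |

**a. Running time.** The exponent of our algorithm grows with $g/\varepsilon$. The time cannot be polynomial in both $n$ and $g$ under the assumption of [2], since every instance embeds in some surface with $g=O(n)$. We do not know whether time $f(g,\varepsilon)\,n^{O(1)}$ is possible.

**b. Edge-disjoint paths.** In a graph of maximum degree three, edge-disjoint cycles are vertex-disjoint. Theorem 4 thus removes the dependence on $g$ from the ratio of [10] when $G+H$ is subcubic and all capacities and demands are one. With larger degrees, paths may cross at vertices, and our argument does not apply.

**c. Other families.** Theorem 3 uses the specific definition of a good cycle. We leave open whether every uncrossable family given by an oracle, as in [15, 16], admits a ratio independent of the genus.

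## Appendix: Stable Sets of Faces

We prove Lemma 4. The bipartite incidence graph between active faces and vertices embeds in $\Sigma$. We seek a largest set of face nodes, no two with a common neighbour. In each component, run a breadth-first search from a face node, so that the face nodes occupy the even levels.

Let $t=\lceil1+1/\eta\rceil$. For an offset $j\in\{0,\dots,t-1\}$, discard the face nodes on levels $2i$ with $i\equiv j\pmod t$. The other face nodes fall into groups, separated by the discarded levels, and nodes of different groups have no common neighbour.

A group and its neighbours occupy fewer than $2t$ consecutive levels. Contracting the earlier levels and deleting the later ones gives a graph of radius at most $2t$ embedded in $\Sigma$. By Eppstein's theorem [4], the treewidth of such a graph is bounded in terms of $t$ and $g$. Each group can therefore be solved exactly by dynamic programming.

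Some offset discards at most a $1/t$ fraction of an optimum set. The best offset thus gives $|I|\ge(1-1/t)\mu(K)\ge\mu(K)/(1+\eta)$. ∎

## References

1. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41 (1994).
2. J. Chuzhoy, D. H. K. Kim, R. Nimavat. New hardness results for routing on disjoint paths. *STOC* 2017; arXiv:1611.05429.
3. M. Conforti, S. Fiorini, T. Huynh, G. Joret, S. Weltge. The stable set problem in graphs with bounded genus and bounded odd cycle packing number. *SODA* 2020; arXiv:1908.06300.
4. D. Eppstein. Diameter and treewidth in minor-closed graph families. *Algorithmica* 27 (2000).
5. D. Eppstein. Dynamic generators of topologically embedded graphs. *SODA* 2003.
6. S. Fiorini, S. Kober, C. McFarland. Odd faces as a parameter for maximum independent set in embedded graphs. arXiv:2611.21256.
7. N. Garg, N. Kumar, A. Sebő. Integer plane multiflow maximisation: flow-cut gap and one-quarter-approximation. *IPCO* 2020; arXiv:2002.10927.
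8. N. Garg, V. V. Vazirani, M. Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. *Algorithmica* 18 (1997).
9. C.-C. Huang, M. Mari, C. Mathieu, K. Schewior, J. Vygen. An approximation algorithm for fully planar edge-disjoint paths. *SIAM J. Discrete Math.* 35 (2021); arXiv:2001.01715.
10. C.-C. Huang, M. Mari, C. Mathieu, J. Vygen. Approximating maximum integral multiflows on bounded genus graphs. *ICALP* 2021; arXiv:2005.00575.
11. K. Kawarabayashi, B. Reed. Odd cycle packing. *STOC* 2010.
12. M. Middendorf, F. Pfeiffer. On the complexity of the disjoint paths problem. *Combinatorica* 13 (1993).
13. B. Reed. Mangoes and blueberries. *Combinatorica* 19 (1999).
14. N. Robertson, P. D. Seymour. Graph minors XIII: the disjoint paths problem. *J. Combin. Theory Ser. B* 63 (1995).
15. N. Schlomberg. An improved integrality gap for disjoint cycles in planar graphs. *ICALP* 2024; arXiv:2404.17813.
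16. N. Schlomberg, H. Thiele, J. Vygen. Packing cycles in planar and bounded-genus graphs. *SODA* 2023; arXiv:2207.00450.
17. A. Schrijver. Finding $k$ disjoint paths in a directed planar graph. *SIAM J. Comput.* 23 (1994).
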